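\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The $S^1$-equivariant signature as an index: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

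\begin{abstract}
Orduz introduced a Dirac-Schr\"odinger operator on the orbit space of a
semi-free circle action and showed that, in the Witt case, its index is Lott's
signature. We derive this theorem from a one-dimensional Hardy inequality and a
quantitative Leray-Hirsch lemma. The same inequality gives essential
self-adjointness for every semi-free action. We also show that the operator is
discrete exactly in the Witt case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Lott \cite{L00} attached a signature $\sigma_{S^1}(M)$ to every circle action
on a closed oriented manifold $M$ of dimension $4k+1$. Assume that $M$ is
connected and Riemannian, and that the action is effective, semi-free and
isometric. Give $X=(M-M^{S^1})/S^1$ the quotient metric $g$. A component $F$ of
the fixed point set has even codimension $2N+2$, and its link in $M/S^1$ is
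$\mathbb{C}P^N$. The \emph{Witt condition} asks that $N$ be odd for every $F$.
Under this condition Lott's signature formula
\cite[Theorem 4 and Corollary 1]{L00} reads
\begin{equation}\label{Eq:Lott}
\sigma_{S^1}(M)=\int_X L(TX,g).\tag{1}
\end{equation}

To realize this integer as an index, Orduz \cite{O17,O18} pushed a
transversally elliptic operator on $M-M^{S^1}$ down to an operator $\DD'$ on
the compactly supported forms $\Omega_c(X)$. We recall the construction in
Section \ref{Sec:Op}. Below, $D=d+d^\dagger$ is the Hodge-de Rham operator of
$X$, $\star$ is the chirality involution, $\varepsilon=(-1)^j$ on $j$-forms,
$\kappa$ is the mean curvature form of the orbits, and the $2$-form $\varphi_0$
measures the non-integrability of the horizontal distribution. An operator is
\emph{discrete} if its closure has compact resolvent.

\begin{THM}\label{THM1}
The induced operator is
\[
\DD'=\DD-\tfrac12\widehat c(\varphi_0)(1-\varepsilon),
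\qquad\text{where}\qquad \DD=D+\tfrac12c(\kappa)\varepsilon .
\]
Each of the operators $\DD$ and $\DD'$
\begin{enumerate}
\item has the principal symbol of $D$ and anti-commutes with $\star$;
\item is essentially self-adjoint on $\Omega_c(X)$;
\item is discrete if and only if the Witt condition holds.
\end{enumerate}
\end{THM}

A superscript $+$ denotes the restriction of the closure to the
$+1$-eigenspace of $\star$.

\begin{THM}\label{THM2}
If the Witt condition holds, then
\[
\ind(\DD^+)=\ind(\DD'^+)=\sigma_{S^1}(M)=\int_X L(TX,g).
\]
\end{THM}

Theorem \ref{THM2} contains the main result of \cite{O18}. Its last equality is
\eqref{Eq:Lott}, which we quote from Lott, as \cite{O18} does, and use nowhere
else. Theorem \ref{THM1} is \cite[Theorem 1]{O18} with two necessary
corrections. First, $\widehat c(\varphi_0)$ is stated there to be bounded, which
fails for $N\geq1$ (Remark \ref{Rmk:phi}). We therefore treat both operators
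directly. Second, discreteness is stated there without the Witt condition, and
part (3) shows that this is false. Already for a rotation of $S^5$ the kernel
and cokernel of $\DD^+$ are infinite-dimensional (Example \ref{Ex:S5}), so the
non-Witt index formula conjectured in \cite{O18} cannot hold as stated.

The only earlier proof of the index formula known to us is that of
\cite{O17,O18}, which follows Br\"uning \cite{B09}. It constructs a parametrix,
rescales the links, and splits the index along a hypersurface using \cite{BBC08}.
It then compares several spectral boundary conditions, applies the
Atiyah-Patodi-Singer theory, and evaluates the remaining term through the
$L^2$-signature of a generalized Thom space \cite{CD09}. None of these steps is
needed here. Let $h$ be the length of the generating vector field. Our argument
has three steps.
\begin{itemize}
\item On even forms $\DD=h^{1/2}Dh^{-1/2}$, and on odd forms
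$\DD=h^{-1/2}Dh^{1/2}$. So we only have to study $D$ in weighted spaces.
\item A Hardy inequality (Lemma \ref{Lem:Hardy}) improves the weights. This
gives self-adjointness and discreteness, and identifies $\ker\DD$ with the
space of $L^2$-harmonic forms.
\item Stokes' theorem and a bound for primitives (Lemma \ref{Lem:Prim}) show
that these forms have signature $\sigma_{S^1}(M)$.
\end{itemize}
Beyond textbook elliptic and de Rham theory, these steps use only the fact that
the Hodge Laplacian of $\mathbb{C}P^N$ is a Casimir operator \cite{IT78}.

Several ingredients have antecedents. The separation of variables comes from
\cite{C83,BS88,B09}. Self-adjointness and discreteness of $D$ are deduced from
extra decay of the maximal domain in \cite{ALMP12} and, without microlocal
tools, in \cite{HLV18}. The potential in $\DD$ forces us to work at the
endpoint of the admissible weights, which we reach with a regularized weight in
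the manner of Agmon \cite{A82}. The relation between the $L^2$-signature and
the topological signature is studied for general links in \cite{CD09,H07}, and
for our spaces, in terms of intersection homology, in \cite{L00}. Lemma
\ref{Lem:Prim} replaces these results. It is a quantitative form of the
Leray-Hirsch argument in \cite{L00}, proved by the finite iteration familiar
from homological perturbation theory.

\section{The induced Dirac-Schr\"odinger operator}\label{Sec:Op}

\subsection{Notation and Lott's signature}
Let $V$ generate the action, and identify basic forms on $M-M^{S^1}$ with forms
on $X$. Put
\[
h=|V|,\qquad \alpha=h^{-2}V^\flat,\qquad \chi=h\alpha,\qquad
\kappa=-d\log h,\qquad \varphi_0=h\,d\alpha .
\]
Orient $X$ by $\mathrm{vol}_M=\mathrm{vol}_X\wedge\chi$. Lott defines
$\sigma_{S^1}(M)$ through the pairing $\int_M\alpha\wedge\beta\wedge\beta'$ of
compactly supported basic forms. Integrating over the orbits, we see that it is
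the signature of the possibly degenerate form
\[
b(\beta,\beta')=\int_X\beta\wedge\beta'
\qquad\text{on } H^{2k}_c(X;\mathbb{R}).
\]

Since $\nabla V$ is bounded and $d\alpha=h^{-2}dV^\flat$ on horizontal vectors,
\begin{equation}\label{Eq:bounds}
|dh|\leq C,\qquad |\varphi_0|\leq C/h .
\end{equation}
Fix a smooth function $\vartheta:\mathbb{R}\to[0,1]$ equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. The cut-offs
$\vartheta_t=\vartheta(h/t)\in C_c^\infty(X)$ satisfy
\begin{equation}\label{Eq:cutoff}
|d\vartheta_t|\leq C/h,\qquad \vartheta_t=1\ \text{ on }\{h\geq2t\}.
\end{equation}
For $a\in\mathbb{R}$ let $L^2_a$ be the space of forms with
$\int_Xh^a|\omega|^2<\infty$. These spaces increase with $a$. We give
\[
\MM_a=\{\omega\in L^2_a: D\omega\in L^2_a\}
\]
the graph norm. Derivatives are taken in the sense of distributions, and
$\MM_a\subset H^1_{\mathrm{loc}}$ by ellipticity.

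\subsection{The operator as a conjugate of $D$}
For a $1$-form $\xi$ let $c(\xi)=\xi\wedge-\iota_{\xi^\sharp}$. Put
\[
\widehat c(\varphi_0)=\varphi_0\wedge+(\varphi_0\wedge)^\dagger,
\qquad K=\tfrac12\widehat c(\varphi_0)(1-\varepsilon).
\]
We write the even and odd parts of a form $u$ on $X$ as
\begin{equation}\label{Eq:split}
u_\ev=h^{1/2}\omega,\qquad u_\odd=h^{-1/2}\zeta .
\end{equation}
The rule $[D,f]=c(df)$ shows that $\DD=D+\frac12c(\kappa)\varepsilon$ acts by
\begin{equation}\label{Eq:conj}
\DD u=h^{1/2}D\omega+h^{-1/2}D\zeta .
\end{equation}

The map $\psi u=h^{-1/2}(u_\ev+u_\odd\wedge\chi)=\omega+\zeta\wedge\alpha$ is,
up to a constant factor, an $L^2$-isometry onto the invariant even forms on
$M-M^{S^1}$. The operator of \cite{O18} is defined by
\[
\DD'=\psi^{-1}\bigl(-c(\chi)d+d^\dagger c(\chi)\bigr)\psi .
\]

\begin{proposition}\label{Prop:formula}
We have $\DD'=\DD-K$. Both $\DD$ and $\DD'$ are symmetric on $\Omega_c(X)$,
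have the principal symbol of $D$, and anti-commute with $\star$.
\end{proposition}

\begin{proof}
From $d\psi u=d\omega-d\alpha\wedge\zeta+d\zeta\wedge\alpha$ we get
\[
-c(\chi)d\psi u=h^{-1}d\zeta+(d\omega-d\alpha\wedge\zeta)\wedge\chi
=\psi\bigl(du+\tfrac12\kappa\wedge\varepsilon u-\varphi_0\wedge u_\odd\bigr).
\]
Since $d^\dagger c(\chi)$ is the formal adjoint of $-c(\chi)d$, adding the
adjoint gives the formula, and with it the symmetry and the symbol.

The involution $\star=i^{2k+j(j-1)}*$ on $j$-forms commutes with $\varepsilon$,
anti-commutes with $D$, and satisfies
$\star(\xi\wedge)\star=\iota_{\xi^\sharp}$ \cite[Proposition 3.58]{BGV}. Hence
$\star c(\kappa)\star=-c(\kappa)$ and
$\star(\varphi_0\wedge)\star=-(\varphi_0\wedge)^\dagger$, which gives the last
assertion.
\end{proof}

\begin{remark}\label{Rmk:phi}
For the scalar action on $F\times\mathbb{C}^{N+1}$ we have $h=|z|$, and
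$d\alpha$ is twice the K\"ahler form of $S^{2N+1}/S^1$. Thus
$|\varphi_0|=2\sqrt N/|z|$, and \eqref{Eq:bounds} is sharp for $N\geq1$.
\end{remark}

\section{Local analysis close to $M^{S^1}$}\label{Sec:Local}

\subsection{Comparison with a product}
Fix a component $F$ of $M^{S^1}$ and let $r$ be the distance to $F$. Because
the action is semi-free, the normal bundle of $F$ is a Hermitian bundle of rank
$N+1$ on which $S^1$ acts by scalars. Let $Z=\mathbb{C}P^N=S^{2N+1}/S^1$ carry
the quotient metric $g_Z$ of the unit sphere. Our model is
\[
Y=(0,\infty)\times F\times Z,\qquad g_0=dr^2+g_F+r^2g_Z .
\]
Let $D_0$ be its Hodge-de Rham operator, and define $L^2_a(Y)$ and $\MM_a(Y)$
using $g_0$, $D_0$ and the weight $r^a$.

A \emph{chart} is a small coordinate ball $O\subset F$ with a unitary
trivialization of the normal bundle near $\overline O$. For small $\delta$, the
exponential map then identifies $(0,\delta)\times O\times Z\subset Y$ with an
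open subset of $X$.

\begin{lemma}\label{Lem:compare}
In a chart, $g$ and $g_0$ are uniformly equivalent, and so are $h$ and $r$. If
$\rho\in C_c^\infty([0,\delta)\times O)$ and $a\in\mathbb{R}$, multiplication
by $\rho$ is bounded from $\MM_a$ to $\MM_a(Y)$ and from $\MM_a(Y)$ to $\MM_a$.
\end{lemma}

\begin{proof}
In the coordinates $(y,z)\in O\times\mathbb{C}^{N+1}$, the metric of $M$ and
the metric $g_F+|dz|^2$ are smooth and invariant, and they agree where $z=0$.
This gives the first assertion.

For small $t$, substitute $(y,z)=(y_0+ty',tz')$ and divide both metrics by
$t^2$. On the fixed region $\{|y'|\leq2,\ \frac14\leq|z'|\leq4\}$ the resulting
metrics are uniformly positive, are bounded in $C^\infty$, and differ by $O(t)$
in $C^\infty$. The action is free there, so the same holds on the quotient $Q'$
of this region. After $j$-forms are multiplied by $t^{-j}$, the two Hodge-de
Rham operators on $Q'$ are $tD$ and $tD_0$. Their coefficients thus differ by
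$O(t)$, and they satisfy the interior elliptic estimate with a uniform
constant. On $Q=\{|y'|\leq1,\ \frac12\leq|z'|\leq2\}/S^1$ we obtain
\[
\norm{(D-D_0)\omega}^2_{L^2(Q)}
\leq C\bigl(\norm{\omega}^2_{L^2(Q')}+t^2\norm{D\omega}^2_{L^2(Q')}\bigr),
\]
and likewise with $D_0$ on the right.

Taking $t$ dyadic and $y_0$ in a lattice of mesh comparable to $t$, cover the
support of $\rho$ near $r=0$ by sets $Q$ whose enlargements $Q'$ have bounded
overlap. Multiply the estimates by $t^a$ and add them. On the rest of the
support, which is compact, use the ordinary elliptic estimate. Since $d\rho$ is
bounded, the lemma follows.
\end{proof}

\subsection{The cone coefficient}
On $F\times Z$ write $d=d_F+d_Z$. The operators $D_F=d_F+d_F^\dagger$ and
$D_Z=d_Z+d_Z^\dagger$ anti-commute; call their squares $\Delta_F$ and
$\Delta_Z$. Let $\nu=q-N$ on forms of degree $q$ along $Z$. Represent a form on
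$Y$ as $r^\nu\sigma_1+dr\wedge r^\nu\sigma_2$, where
$\sigma(r)=(\sigma_1,\sigma_2)$ is a pair of forms on $F\times Z$. Its squared
norm in $L^2_a(Y)$ is
\[
\norm{\sigma}_a^2=\int_0^\infty r^a|\sigma(r)|^2\,dr,
\]
where $|\cdot|$ is the $L^2$-norm of $F\times Z$. The exterior derivative of
$Y$ becomes
\[
\begin{pmatrix}d_F+d_Z/r&0\\ \partial_r+\nu/r&-d_F-d_Z/r\end{pmatrix}.
\]
Adding the adjoint, we find $D_0=\gamma(\partial_r+S/r+A)$ with
\[
\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
S=\begin{pmatrix}\nu&-D_Z\\-D_Z&-\nu\end{pmatrix},\qquad
A=\begin{pmatrix}0&-D_F\\-D_F&0\end{pmatrix}.
\]
These three operators preserve the joint eigenspaces of $\Delta_F$ and
$\Delta_Z$, which are finite-dimensional. Moreover $S$ and $A$ are symmetric,
and $SA+AS=0$.

\begin{lemma}\label{Lem:spec}
If $N$ is odd, then $|S|\geq1$. If $N$ is even, every non-zero eigenvalue of
$S$ has modulus at least $2$.
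\end{lemma}

\begin{proof}
Harmonic forms on $Z$ have even degree. So on $\ker\Delta_Z$ the eigenvalues of
$S$ are the numbers $\pm(2j-N)$, which are as claimed.

By \cite{IT78}, $\Delta_Z$ is the Casimir operator of $PSU(N+1)$. Its
eigenvalues therefore have the form
\[
\lambda=2\sum_i\mu_i^2+2\sum_{i<j}(\mu_i-\mu_j),
\]
where the highest weight $\mu_0\geq\dots\geq\mu_N$ consists of integers with
sum zero. (The normalization is fixed by the function $z_0\bar z_N$, which has
eigenvalue $4(N+1)$ for $N\geq1$.) If $\mu\neq0$, then $\mu_0\geq1$ and
$\mu_N\leq-1$, so $\lambda\geq8$. Now
\[
S^2=\nu^2+\Delta_Z+\gamma(d_Z-d_Z^\dagger),
\]
and on the $\lambda$-eigenspace the last term has norm $\sqrt\lambda$. Hence
$S^2\geq\lambda-\sqrt\lambda>4$ there.
\end{proof}

\subsection{A Hardy inequality}
The constant in the next lemma does not depend on $A$, which will allow us to
sum over the eigenspaces.

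\begin{lemma}\label{Lem:Hardy}
Let $S$ and $A$ be anti-commuting Hermitian matrices. Assume either that
$a\in\{0,2\}$ and $|S|\geq1$, or that $a=-1$ and the non-zero eigenvalues of
$S$ have modulus at least $2$. Let $\sigma$ be a locally absolutely continuous
vector function on $(0,\infty)$ that vanishes for large $r$ and has
$\norm{\sigma}_{\min(a,1)}<\infty$. Then
\[
\norm{\sigma}_{a-2}\leq2\norm{f}_a,\qquad\text{where }
f=\sigma'+r^{-1}S\sigma+A\sigma .
\]
\end{lemma}

\begin{proof}
We may assume $\norm f_a<\infty$. As $A$ preserves $\ker S$ and its orthogonal
complement, there are two cases.

\emph{Case 1: $S$ is invertible.} Then $|S|\geq m$, with $m=1$ for
$a\in\{0,2\}$ and $m=2$ for $a=-1$. The involution $J=S|S|^{-1}$ anti-commutes
with $A$, so $JA$ is skew-Hermitian. Hence $\Phi=\inner{J\sigma}{\sigma}$
satisfies $|\Phi|\leq|\sigma|^2$ and
\begin{equation}\label{Eq:flux}
\Phi'=2\operatorname{Re}\inner{J\sigma}{f}-\frac2r\inner{|S|\sigma}{\sigma}
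\leq2|\sigma||f|-\frac{2m}{r}|\sigma|^2 .
\end{equation}
For $t>0$ put $w=r^2(r+t)^{a-3}$ and $s=r/(r+t)$, so that $rw'/w=2-(3-a)s$. The
inequality $2m-|2-(3-a)s|\geq s$ holds at $s=0$ and at $s=1$, hence on $[0,1]$
by concavity. It says that
\[
\frac{2mw}{r}-|w'|\geq\frac{w}{r+t}.
\]
Since $\norm\sigma_1<\infty$, there are $r_j\to0$ with
$w(r_j)|\sigma(r_j)|^2\to0$. Multiply \eqref{Eq:flux} by $w$, integrate by
parts over $[r_j,\infty)$, and let $j\to\infty$. This gives
\[
I:=\int_0^\infty\frac{w|\sigma|^2}{r+t}\,dr
\leq2\int_0^\infty w|\sigma||f|\,dr\leq2I^{1/2}\norm f_a ,
\]
where the last step uses Cauchy-Schwarz and $(r+t)w\leq r^a$. The integral $I$
is finite because $\norm\sigma_1$ is, so $I\leq4\norm f_a^2$. As
$t\downarrow0$, the weight $w/(r+t)$ increases to $r^{a-2}$, and the claim
follows.

\emph{Case 2: $S=0$ and $a=-1$.} Diagonalizing $A$, we may take
$f=\sigma'+\xi\sigma$ with $\xi\in\mathbb{R}$. Both $\norm{\sigma}_{-1}$ and
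$\norm{\sigma'}_{-1}$ are finite, so $\sigma(0+)=0$ and $\sigma=O(r)$. The
classical Hardy inequality \cite[Theorem 330]{HLP} gives
$\norm{\sigma}_{-3}\leq\norm{\sigma'}_{-1}$. Integrating the cross term by
parts, we get
\begin{align*}
\norm f_{-1}^2&=\norm{\sigma'}_{-1}^2+\xi\norm{\sigma}_{-2}^2
+\xi^2\norm{\sigma}_{-1}^2\\
&\geq\int_0^\infty(1+\xi r+\xi^2r^2)\,r^{-3}|\sigma|^2\,dr
\geq\tfrac34\norm{\sigma}_{-3}^2 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{Prop:decay}
The following inclusions hold in a neighborhood of $F$.
\begin{enumerate}
\item If $N$ is odd, then $L^2_1\cap\MM_2\subset L^2_0$ and
$\MM_0\subset L^2_{-2}$.
\item If $N$ is even, then $\MM_{-1}\subset L^2_{-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=2,0,-1$ respectively, and let $\omega$ lie in the left-hand side. Choose
finitely many functions $\rho$ as in Lemma \ref{Lem:compare} whose sum is $1$
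near $r=0$. Each $\rho\omega$ lies in $\MM_a(Y)\cap L^2_{\min(a,1)}(Y)$ and
vanishes for large $r$. Expand it in the joint eigenspaces of $\Delta_F$ and
$\Delta_Z$. Each component $\sigma$ solves $\sigma'+S\sigma/r+A\sigma=f$, where
$f$ is the corresponding component of $\gamma^{-1}D_0(\rho\omega)$. In
particular $\sigma$ is locally absolutely continuous. Lemmas \ref{Lem:spec} and
\ref{Lem:Hardy} and Parseval's identity give
$\norm{\rho\omega}_{a-2}\leq2\norm{D_0(\rho\omega)}_a<\infty$.
\end{proof}

\subsection{Self-adjointness and discreteness}

\begin{proof}[Proof of Theorem \ref{THM1}]
The formula and part (1) are Proposition \ref{Prop:formula}. Let $P$ be $\DD$
or $\DD'$ on its maximal domain $\dom(P)=\{u\in L^2:Pu\in L^2\}$. Write
$u\in\dom(P)$ as in \eqref{Eq:split}. By \eqref{Eq:conj} the even part of $Pu$
is $h^{-1/2}D\zeta$. Thus $\zeta\in\MM_{-1}$, while $\omega\in L^2_1$. We apply
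Proposition \ref{Prop:decay} near each component $F$.

If $N$ is even, then $\zeta\in L^2_{-3}$, that is, $u_\odd\in L^2_{-2}$.

If $N$ is odd, then $\zeta\in\MM_0\subset L^2_{-2}$, that is,
$u_\odd\in L^2_{-1}$. Hence $Ku\in L^2_1$ by \eqref{Eq:bounds}. The odd part of
$Pu$ now shows that $h^{1/2}D\omega\in L^2_1$. So
$\omega\in L^2_1\cap\MM_2\subset L^2_0$, that is, $u_\ev\in L^2_{-1}$.

\emph{Part (2).} In both cases $h^{-1}|u_\ev||v_\odd|$ is integrable for all
$u,v\in\dom(P)$. Since $\vartheta_tu$ is a compactly supported $H^1$ form,
\[
(\vartheta_tu,Pv)-(\vartheta_tPu,v)=(c(d\vartheta_t)u,v).
\]
Clifford multiplication reverses parity. By \eqref{Eq:cutoff} the right side is
therefore bounded by
\[
C\int_{\{h\leq2t\}}h^{-1}\bigl(|u_\ev||v_\odd|+|u_\odd||v_\ev|\bigr),
\]
which tends to $0$ with $t$. So the maximal operator is symmetric, which is
equivalent to essential self-adjointness on $\Omega_c(X)$.

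\emph{Part (3), Witt case.} We have shown that
\begin{equation}\label{Eq:domain}
\dom(P)\subset L^2_{-1}.
\end{equation}
The inclusion is continuous by the closed graph theorem. On the unit ball of
$\dom(P)$ we thus have $\int_{\{h\leq t\}}|u|^2\leq Ct$. By Rellich's theorem
on the compact sets $\{h\geq t\}$, this ball is precompact in $L^2$.

\emph{Part (3), non-Witt case.} Let $N$ be even for some $F$. As $\dim F$ is
odd, it is positive, so there are $L^2$-normalized functions $\phi_j$ on $F$
with $\Delta_F\phi_j=\xi_j^2\phi_j$ and $\xi_j\to+\infty$. Let $\beta\neq0$ be
a harmonic $N$-form on $Z$ and put
\[
\sigma^{(j)}=\exp(-\xi_jr)\,(\xi_j\phi_j\beta,\,-d\phi_j\wedge\beta).
\]
Then $S\sigma^{(j)}=0$ and $A\sigma^{(j)}=\xi_j\sigma^{(j)}$, so $\sigma^{(j)}$
represents an even form $\omega_j$ on $Y$ with $D_0\omega_j=0$. Its norm in
$L^2_1(Y)$ is independent of $j$, and its norm over each $\{r\geq t\}$ tends to
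$0$. For one of the functions $\rho$ in the proof of Proposition
\ref{Prop:decay}, $\norm{\rho\omega_j}_1$ is therefore bounded below along a
subsequence. By Lemma \ref{Lem:compare} and \eqref{Eq:conj}, the even forms
$h^{1/2}\rho\omega_j$ on $X$ are bounded in $\dom(P)$. They tend to $0$ in
$L^2_{\mathrm{loc}}$ but not in $L^2$, so $P$ is not discrete.
\end{proof}

\begin{example}[The $5$-sphere]\label{Ex:S5}
Let $S^1$ rotate the last coordinate of
$S^5\subset\mathbb{R}^4\times\mathbb{C}$. Then $X$ is an open hemisphere of
$S^4$, which is conformal to the unit ball of $\mathbb{C}^2$. For $j\geq0$ the
forms $z_1^j\,dz_1\wedge dz_2$ and $z_1^j\,dz_1\wedge d\bar z_2$ are bounded
and closed. They lie in opposite eigenspaces of $*$, so they are also coclosed.
By \eqref{Eq:conj} their products with $h^{1/2}$ lie in $\ker\DD\cap\ker\DD'$.
Thus $\DD^+$ and $\DD'^+$ have infinite-dimensional kernel and cokernel.
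\end{example}

\section{The index theorem}\label{Sec:Index}

From now on we assume the Witt condition. By Theorem \ref{THM1}, for $P=\DD$ or
$\DD'$ the operator $P^+$ is Fredholm, and $\ind(P^+)=\tr(\star|\ker P)$.

\subsection{The kernel of $\DD$}
Let $\HH=\{\omega\in L^2:D\omega=0\}$. Its elements are smooth.

\begin{proposition}\label{Prop:kernel}
The space $\HH$ is finite-dimensional, lies in $L^2_{-2}$, and consists of
closed and coclosed forms. The form $b$ is non-degenerate on the space
$\HH^{2k}$ of real $2k$-forms in $\HH$, and its signature there is
$\ind(\DD^+)$.
\end{proposition}

\begin{proof}
By Proposition \ref{Prop:decay}(1), a solution of $D\omega=0$ in $L^2_1$ lies
in $L^2_0$, and then in $L^2_{-2}$. So $D$ has the same null space in $L^2_a$
for all $-2\leq a\leq1$, and \eqref{Eq:conj} gives
\[
\ker\DD=h^{1/2}\HH^\ev\oplus h^{-1/2}\HH^\odd .
\]
Hence $\dim\HH<\infty$ and $\ind(\DD^+)=\tr(\star|\HH)$. For
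$\omega\in\HH\subset L^2_{-2}$, \eqref{Eq:cutoff} shows that
\[
\norm{d(\vartheta_t\omega)}^2+\norm{d^\dagger(\vartheta_t\omega)}^2
=\norm{D(\vartheta_t\omega)}^2=\norm{c(d\vartheta_t)\omega}^2\longrightarrow0 .
\]
So $d\omega=d^\dagger\omega=0$, and $\HH$ is graded by degree. Only degree $2k$
contributes to the trace of $\star$. In that degree $\star=*$ and
$b(\omega,\omega')=(\omega,*\omega')$ for real forms.
\end{proof}

\subsection{Primitives on the level sets of $r$}
Let $\pi:\FF\to F$ be the projectivized normal bundle of a component $F$. For
small $t$ identify $\FF$ with $\{r=t\}\subset X$, and let $\norm{\cdot}_{(t)}$
be the $L^2$-norm of the induced metric.

\begin{lemma}\label{Lem:Prim}
There is a constant $C$ such that every smooth exact form $\omega$ on $\FF$ has
a smooth primitive $\beta$ with $\norm{\beta}_{(t)}\leq C\norm{\omega}_{(t)}$
for all small $t$.
\end{lemma}

\begin{proof}
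Let $\VV_q$ be the space of smooth forms annihilated by contraction with any
$q+1$ vertical vectors. In a chart these are the forms of degree at most $q$
along $Z$. Thus $\VV_{-1}=0$ and $\VV_{2N}=\Omega(\FF)$. By Lemma
\ref{Lem:compare} the induced metric is, in each chart, uniformly equivalent to
$g_F+t^2g_Z$. So $\norm{\omega}_{(t)}^2$ is uniformly equivalent to
\[
\sum_{q=0}^{2N}t^{2N-2q}\dist(\omega,\VV_{q-1})^2,
\]
with distances taken in a fixed $L^2$-norm. Call a linear operator on
$\Omega(\FF)$ \emph{admissible} if it is bounded for this fixed norm and
preserves every $\VV_q$. Such an operator is bounded for $\norm{\cdot}_{(t)}$
uniformly in $t$. It is therefore enough to find an admissible operator that
sends each exact form to a primitive.

Let $e_0$ be the K\"ahler form of $Z$, scaled so that $\int_Ze_0^N=1$. Let $e$
be a closed $2$-form on $\FF$ that restricts to $e_0$ on each fiber. One may
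take the Chern form of the dual tautological line bundle, for the connection
induced by a unitary connection on the normal bundle. With $\pi_*$ denoting
integration over the fibers, put
\[
R\omega=\sum_{j=0}^N\pi^*\pi_*(\omega\wedge e^{N-j})\wedge e^j .
\]
Choose a finite partition of unity $\rho_i$ on $F$ subordinate to charts. In
the $i$-th chart, the same formula with $e_0$ in place of $e$ defines the
projection $\Pi_i$ onto $\ker\Delta_Z$. For $\omega\in\VV_q$, the $j$-th terms
of $R\omega$ and $\Pi_i\omega$ vanish if $2j>q$ and lie in $\VV_{q-1}$ if
$2j<q$. If $2j=q$ they agree modulo $\VV_{q-1}$, because $e-e_0\in\VV_1$. Hence
$\rho_i(\Pi_i-R)$ maps $\VV_q$ to $\VV_{q-1}$.

Let $G_F=d_F^\dagger\Delta_F^{-1}$ on $F$, and let
$G_i=d_Z^\dagger\Delta_Z^{-1}$ in the $i$-th chart. The inverses are taken to
be zero on harmonic forms. These operators are $L^2$-bounded, and $dG_F$ is the
identity on exact forms. Moreover $G_i$ maps $\VV_q$ to $\VV_{q-1}$ and
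anti-commutes with $d_F$, so that $dG_i+G_id=1-\Pi_i$. The operators
\begin{align*}
T\omega&=\sum_i\rho_iG_i\omega
+\sum_{j=0}^N\pi^*G_F\pi_*(\omega\wedge e^{N-j})\wedge e^j,\\
E\omega&=\sum_i\bigl(\rho_i(\Pi_i-R)\omega-d\rho_i\wedge G_i\omega\bigr)
\end{align*}
are admissible. Also $E\VV_q\subset\VV_{q-1}$, so $E^{2N+1}=0$.

If $\omega$ is exact, so is each $\pi_*(\omega\wedge e^{N-j})$, and we find
$dT\omega=\omega-E\omega$. In particular $E\omega$ is again exact. Therefore
\[
d\,T(1+E+\dots+E^{2N})\omega=\omega-E^{2N+1}\omega=\omega .\qedhere
\]
\end{proof}

\subsection{The index formula}

\begin{proposition}\label{Prop:sign}
The signature of $b$ on $\HH^{2k}$ is $\sigma_{S^1}(M)$.
\end{proposition}

\begin{proof}
We use real forms. As $\HH$ is the space of closed and coclosed $L^2$ forms,
there is an orthogonal decomposition
$L^2=\HH\oplus\overline{d\Omega_c}\oplus\overline{d^\dagger\Omega_c}$. Let $p$
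be the projection onto $\HH$. If $\beta\in\Omega_c^{2k}(X)$ is closed, then
$\beta-p\beta\in\overline{d\Omega_c}$. By Stokes' theorem this difference is
$b$-orthogonal to every smooth closed $L^2$ form. So $p$ induces a
$b$-preserving map from $H_c^{2k}(X)$ onto a subspace $W\subset\HH^{2k}$, and
$b|_W$ has signature $\sigma_{S^1}(M)$.

Let $\omega$ lie in the $b$-orthogonal complement $W^\perp\subset\HH^{2k}$.
Then $b(\beta,\omega)=b(p\beta,\omega)=0$ for all closed
$\beta\in\Omega_c^{2k}(X)$. By Poincar\'e duality $\omega=d\theta$ for some
smooth form $\theta$ on $X$. Let $X_t$ be the complement of the open
$t$-neighborhood of $M^{S^1}$, and let $\beta_t$ be the primitive of
$\omega|_{\partial X_t}$ given by Lemma \ref{Lem:Prim}. On $\partial X_t$ the
form $\theta-\beta_t$ is closed and $\omega$ is exact, so
\[
\Bigl|\int_{X_t}\omega\wedge\omega\Bigr|
=\Bigl|\int_{\partial X_t}\theta\wedge\omega\Bigr|
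=\Bigl|\int_{\partial X_t}\beta_t\wedge\omega\Bigr|
\leq C\int_{\partial X_t}|\omega|^2 .
\]
Since $\omega\in L^2_{-2}$, the right side is integrable against $t^{-2}dt$
near $0$. It therefore tends to $0$ along some sequence $t\to0$, and
$b(\omega,\omega)=0$.

Thus $W^\perp$ is isotropic, so $W^\perp\subset W^{\perp\perp}=W$. The
non-degenerate space $\HH^{2k}$ is then isometric to the orthogonal sum of
$W/W^\perp$ and a hyperbolic space. Its signature is that of $b|_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Propositions \ref{Prop:kernel} and \ref{Prop:sign} give
$\ind(\DD^+)=\sigma_{S^1}(M)$. It remains to compare $\DD'$ with $\DD$.

Let $\mathcal N$ be the odd part of $\ker\DD$. A form $u\in L^2$ lies in
$\ker\DD'$ exactly when $u_\odd\in\mathcal N$ and $\DD u_\ev=Ku_\odd$ as
distributions. For $n\in\mathcal N$ the functional $v\mapsto(v,Kn)$ is bounded
on $\dom(\DD)$, by \eqref{Eq:bounds} and \eqref{Eq:domain}. As $\Omega_c(X)$ is
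a core, the equation $\DD u_\ev=Kn$ says that $(\DD v,u_\ev)=(v,Kn)$ for all
$v\in\dom(\DD)$. Since $\DD$ is Fredholm, it has a solution in $L^2$ exactly
when this functional vanishes on $\ker\DD$. This means $K_0n=0$, where $K_0$ is
the Hermitian endomorphism of $\mathcal N$ that represents the form $(v,Kn)$.
We obtain a $\star$-equivariant exact sequence
\[
0\longrightarrow(\ker\DD)^\ev\longrightarrow\ker\DD'
\longrightarrow\ker K_0\longrightarrow0 .
\]
On $\mathcal N/\ker K_0$ the map $K_0$ is invertible and anti-commutes with
$\star$, so $\star$ has trace zero there. Hence $\star$ has the same trace on
$\ker\DD'$ as on $\ker\DD$. Together with \eqref{Eq:Lott}, this proves
\[
\ind(\DD^+)=\ind(\DD'^+)=\sigma_{S^1}(M)=\int_XL(TX,g).\qedhere
\]
\end{proof}

\end{document}
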